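\documentclass[aps,prd,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{slashed}

\begin{document}

\title{Bottomonium plus photon production at the $Z$ pole with complete next-to-leading logarithmic QCD resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We resum the logarithms of $m_Z^2/m_b^2$ in $e^+e^-\to Z^0\to H+\gamma$ to next-to-leading logarithmic (NLL) accuracy for $H=\eta_b$, $\Upsilon$, $h_b$ and $\chi_{bJ}$ ($J=0,1,2$), and match the result to the known two-loop (NNLO) amplitudes. Earlier resummations reached NLL accuracy for the $S$-wave states and leading logarithmic accuracy for the $P$-wave states, and were restricted to the flavor non-singlet evolution. For the $C$-even states this restriction already misses leading logarithms, because the $b\bar b$ pair mixes with gluons and light quarks. We calculate the missing input, the one-loop two-gluon distribution amplitudes of $\eta_b$ and $\chi_{bJ}$, in closed form. The two-loop logarithms that follow agree with the published numerical NNLO coefficients, with no adjustable parameter. Relative to the best previous resummed predictions with the same inputs, the cross sections for $\eta_b$, $h_b$, $\chi_{b0}$, $\chi_{b1}$ and $\chi_{b2}$ change by $-5\%$, $-6\%$, $+14\%$, $-11\%$ and $-4\%$. We also obtain the leading-power term of the helicity-two $\chi_{b2}$ amplitude.
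\end{abstract}

\maketitle

\section{Introduction}

Non-relativistic QCD (NRQCD) expresses a quarkonium production amplitude through perturbative coefficients and a few long-distance matrix elements~\cite{NRQCD}. The production of a bottomonium $H$ with a photon is one of its simplest applications, since the final state contains a single hadron and the $b$ quark moves slowly inside it. At a $Z$ factory, however, each power of $\alpha_s$ in the coefficients can be accompanied by $L=\ln(m_Z^2/m_b^2)\simeq5.9$. These logarithms can be resummed by refactorizing the coefficients into hard kernels and light-cone distribution amplitudes (LCDAs)~\cite{ERBL,JiaYang}.

The one-loop cross sections at the $Z$ pole for $\eta_b$, $\Upsilon$, $h_b$ and $\chi_{bJ}$ were calculated in Ref.~\cite{Sun}, and the one-loop quark LCDAs of these states in Ref.~\cite{WangYang}. Resummation at next-to-leading logarithmic (NLL) accuracy was then carried out for $\Upsilon$~\cite{BodwinZ} and $\eta_b$~\cite{Chung}. The highest accuracy in $\alpha_s$ so far is that of Sang, Yang and Zhang. They computed the two-loop (NNLO) amplitudes of $Z^0\to H+\gamma$ numerically, and added the NLL terms for the $S$-wave states~\cite{SangS} and the leading logarithmic (LL) terms for the $P$-wave states~\cite{SangP}. Relativistic corrections~\cite{rel} and soft contributions at NNLO~\cite{Maxia} have also been studied.

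All these resummations evolve the $b\bar b$ LCDA with the flavor non-singlet kernel. For $\eta_b$ and $\chi_{bJ}$ there is another route: the $Z^0$ and the photon couple to a quark pair of any flavor, which turns into two gluons and then into $b\bar b$. The NNLO calculations contain this contribution at fixed order. It starts at $\alpha_s^2L^2$, so it belongs to the LL series. Such mixing is familiar for light mesons~\cite{Kroll,Alte,BraunKivel}, whose gluon LCDAs are non-perturbative. For quarkonium they are calculable, but we have not found them in the literature.

We therefore calculate the two-gluon LCDAs at one loop, Eqs.~(\ref{geta})--(\ref{gT}), and combine them with the known hard kernels and two-loop anomalous dimensions. This gives all terms $\alpha_s^nL^n$ and $\alpha_s^{n+1}L^n$ for the six states, Eqs.~(\ref{master}) and (\ref{flavor}). The result goes beyond Refs.~\cite{SangS,SangP} for five of them, while $\Upsilon$ serves as a check. As in those works, we assume NRQCD and collinear factorization and keep the lowest order in the quark velocity. The evolution has $n_f=5$ flavors, with the top quark decoupled.

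Section II derives the LCDAs and the resummed amplitudes. Section III compares them with the two-loop data and gives the cross sections, and Sec.~IV summarizes.

\section{Calculation technology}

Let $m$ be the $b$-quark pole mass, $r=m/m_Z$ and $a(\mu)=\alpha_s(\mu)/4\pi$. At $\sqrt s=m_Z$ the resonant cross section is
\begin{equation}
\sigma_Z=\frac{12\pi B_{ee}}{m_Z^2\Gamma_Z}\;\frac{1-4r^2}{24\pi m_Z}\;\frac{(4\pi\alpha\,e_b\,g_H)^2}{16\sin^2\theta_w\cos^2\theta_w}\;N_H\sum_{\lambda\ge0}|{\cal C}_\lambda|^2 . \label{xs}
\end{equation}
Here $B_{ee}$ is the branching fraction of $Z^0\to e^+e^-$, and ${\cal C}_\lambda$ is the coefficient for quarkonium helicity $\lambda$ and photon helicity $+1$, normalized as in Refs.~\cite{SangS,SangP}. The factor $N_H$ is $|R(0)|^2/(4\pi m)$ for $S$ waves and $3|R'(0)|^2/(4\pi m^3)$ for $P$ waves. The coupling is $g_H=1$ for $\Upsilon$ and $h_b$, and $g_H=1-\frac43\sin^2\theta_w$ for the $C$-even states.

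The helicity-zero coefficient is ${\cal C}_0=c_HK_H+{\cal O}(r^2)$, where $c_H^2=24,24,24,8,48,16$ for $\eta_b,\Upsilon,h_b,\chi_{b0},\chi_{b1},\chi_{b2}$, and
\begin{equation}
K_H=\sum_q w_q\int_0^1dx\,T_q(x)\,\phi_q(x)+W\int_0^1dx\,T_g(x)\,\Phi(x). \label{fact}
\end{equation}
The functions $\phi_q$ and $\Phi$ are the quark and two-gluon LCDAs. For the $C$-even states,
\begin{equation}
w_q=\frac{e_qg_V^q}{e_bg_V^b},\qquad W=\sum_qw_q=3+4\,\frac{3-8\sin^2\theta_w}{3-4\sin^2\theta_w}\simeq5.22 .
\end{equation}
The $C$-odd states do not couple to two gluons, and to NLL accuracy only the term $q=b$, with $w_b=1$, contributes to them.

\subsection{The tree-level amplitudes}

Put $\bar x=1-x$ and $u=2x-1$. The states fall into two classes, according to the symmetry of the quark LCDA under $x\leftrightarrow\bar x$:
\begin{align}
\text{even }(\eta_b,\Upsilon,\chi_{b1}):&\quad \phi_b^{(0)}=\delta(x-\tfrac12),\quad T_q^{(0)}=\frac1{1-u^2},\nonumber\\
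\text{odd }(h_b,\chi_{b0},\chi_{b2}):&\quad \phi_b^{(0)}=-\tfrac12\delta'(x-\tfrac12),\quad T_q^{(0)}=\frac u{1-u^2}.
\end{align}
In both cases $K_H^{(0)}=1$. We use the Gegenbauer moments
\begin{equation}
q_j=\sum_q\int_0^1dx\,C_j^{3/2}(u)\,\phi_q(x),\qquad g_j=\frac3j\int_0^1dx\,C^{5/2}_{j-1}(u)\,\Phi(x),
\end{equation}
with $j$ even or odd according to the class. There is no $g_0$. At tree level $g_j=0$, and $q_j^{(0)}$ is $C_j^{3/2}(0)$ for even $j$ and $dC_j^{3/2}/du|_{u=0}$ for odd $j$. The kernel is $T_q^{(0)}=\sum_j\tau_jC_j^{3/2}(u)$, where
\begin{equation}
\tau_j=\frac{2j+3}{\kappa_j},\qquad \kappa_j=(j+1)(j+2).
\end{equation}

The function $\Phi$ is the Fourier transform of the matrix element of the light-ray operator $G^{+i}G^{+l}$. Its transverse indices are contracted with $\epsilon^{il}$ for $\eta_b$ and $\chi_{b1}$, and with $\delta^{il}$ for $\chi_{b0}$ and $\chi_{b2}$. We normalize it so that $O_j=(q_j,g_j)^T$ obeys
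\begin{equation}
\frac{dO_j}{d\ln\mu^2}=-a\,\gamma_jO_j-a^2\sum_{k\le j}\gamma^{(1)}_{jk}O_k , \label{rge}
\end{equation}
where $\gamma_j$ is the usual one-loop DGLAP matrix of spin $j+1$, polarized for even $j$ and unpolarized for odd $j$. The anomalous dimensions and hard kernels are collected in Appendix B.

\subsection{The one-loop two-gluon distribution amplitudes}

Let the heavy quarks have momenta $p\pm q$ and the gluons $k_{1,2}=p\pm k$. For a color-singlet pair, the only one-loop diagrams are the two in which both gluons attach to the quark line. Their common subamplitude is
\begin{equation}
{\cal M}={\rm Tr}\left[\Pi\left(\slashed e_1\frac{\slashed q-\slashed k+m}{(k-q)^2-m^2}\slashed e_2+\slashed e_2\frac{\slashed q+\slashed k+m}{(k+q)^2-m^2}\slashed e_1\right)\right],
\end{equation}
which has the structure of the two-photon amplitude of Ref.~\cite{Kuhn}. The vectors $e_{1,2}$ come from the operator vertex. For $\eta_b$ the projector is $\Pi=\gamma_5(\slashed p+m)$, and
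\begin{equation}
{\cal M}\propto\frac{\epsilon_{\mu\nu\rho\sigma}e_1^\mu e_2^\nu k_1^\rho k_2^\sigma}{\Delta},\qquad \Delta=k^2-m^2=-k_1\cdot k_2 . \label{Meta}
\end{equation}
For a spin triplet with polarization $S$ we have $\Pi=\slashed S(\slashed p+m)+S\cdot q-[\slashed S,\slashed q]\slashed p/2m$. At $q=0$ the two diagrams give $\pm X/\Delta$ and cancel, where
\begin{equation}
X=4m\,(S\cdot k\;e_1\cdot e_2-S\cdot e_1\;k_1\cdot e_2+S\cdot e_2\;k_2\cdot e_1).
\end{equation}
The term linear in $q$ is
\begin{equation}
{\cal M}=\frac{8m}{\Delta}(S\cdot e_1\,q\cdot e_2+S\cdot e_2\,q\cdot e_1)+\frac8{m\Delta}\det\big[(S,q,p)\cdot(e_1,e_2,k)\big]+\frac{4\,k\cdot q\,X}{\Delta^2}, \label{Mchi}
\end{equation}
where the determinant is that of the matrix of scalar products.

We work in the rest frame with $2m=1$ and light-like vector $n=(1,-\hat z)$, so that $x=n\cdot k_1$. There are $d_\perp=2-2\epsilon$ transverse dimensions. The external polarizations and the $\epsilon$ tensors are kept in the physical dimensions. The operator vertex supplies a factor $x\bar x$ and the vectors
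\begin{equation}
e_1^i=\hat e^i+n\,k^i/x,\qquad e_2^l=\hat e^l-n\,k^l/\bar x ,
\end{equation}
where the $\hat e^i$ are transverse unit vectors.

For $x<\frac12$, the pole $k_1^2=0$ is the only one in its half of the complex $k^-$ plane. With $K=k_\perp^2$, on this pole
\begin{equation}
k_2^2=-\frac{D_1}x,\quad -\Delta=\omega\equiv\frac{D_2}{2x},\quad k_z=x-\omega,\qquad D_1=K-x\bar x-i0,\quad D_2=K+x^2 .
\end{equation}
The residue gives, before $\overline{\rm MS}$ subtraction,
\begin{equation}
\Phi(x)=-4C_Fa\,x\bar x\,\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\int_0^\infty dK\left(\frac{\mu^2}K\right)^{\epsilon}\frac{F}{D_1}. \label{loop}
\end{equation}
Here $F$ is the contracted amplitude averaged over the direction of $k_\perp$, up to a constant independent of $x$ and $\epsilon$. We fix that constant by requiring the lowest moment to satisfy Eq.~(\ref{rge}).

For $\eta_b$, contracting Eq.~(\ref{Meta}) with $\epsilon^{il}$ gives
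\begin{equation}
F_\eta=\frac2\omega\left[k_z+\frac K{d_\perp}\Big(\frac1x-\frac1{\bar x}\Big)\right]=\frac{-D_1+\epsilon K(1-2x)/x}{\bar x\,\omega}+{\cal O}(\epsilon^2).
\end{equation}
For $\chi_{bJ}$ we replace $S^aq^b$ by a spatial tensor $t^{ab}$. The helicity-zero $\chi_{b1}$ has $t^{ab}$ transverse and antisymmetric, and Eq.~(\ref{Mchi}) gives
\begin{equation}
F_{\chi_1}=F_\eta+\frac{1-2x}\omega-\frac{(1-2x)K}{2x\bar x\,\omega^2}=F_\eta-\frac{2x^2(1-2x)D_1}{\bar x\,D_2^2}.
\end{equation}
For symmetric $t^{ab}$ the determinant drops out, and ${\cal M}^{il}=-8B^{il}/\omega^2$ with
\begin{equation}
B^{il}=t(k,k)\,\delta^{il}-t(k,e_2^l)\frac{k^i}x-t(e_1^i,k)\frac{k^l}{\bar x}+\omega\,t(e_1^i,e_2^l),
\end{equation}
where $t(v,v')=t^{ab}v^av'^b$. The helicity-zero states have $t={\rm diag}(c,c,1)$, with $c=1$ for $\chi_{b0}$ and $c=-\frac12$ for $\chi_{b2}$. Hence $F=B^{ii}/\omega^2=F_\parallel+cF_\perp$, where
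\begin{equation}
F_\parallel=\frac{d_\perp k_z^2}{\omega^2}-\frac K{x\bar x\,\omega},\qquad F_\perp=\frac1{\omega^2}\Big(2K-\frac K{x\bar x}+2\omega\Big).
\end{equation}
We have set $\epsilon=0$ in $F_\perp$ because its integral converges. For helicity two, $t^{ab}$ is transverse and traceless, and the traceless part of $B^{il}/\omega^2$ is $F_T\,t^{il}$ with $F_T=-D_1/(2\bar x\omega^2)$.

There is one more term, localized at $x=\frac12$. In the first diagram the heavy-quark pole changes half-plane at $x=\frac12+n\cdot q$. The integral of its zeroth-order term $X^{ii}/\Delta$ is odd under $x\leftrightarrow\bar x$ and jumps there. Expanding the position of the jump in $q$ gives $n\cdot q\,\delta(x-\frac12)$ times twice the left limit, and the second diagram gives the same. Only $t^{zz}$ contributes, for which $X^{ii}=2d_\perp k_z$. For $\chi_{b0}$ and $\chi_{b2}$ we must therefore add $(d_\perp k_z/\omega)\,\delta(x-\frac12)$ to $F$.

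Using the integrals of Appendix A, we obtain for $x<\frac12$
\begin{align}
\Phi_{\eta_b}&=8C_Fa\,\big[x^2L_x-x(1-2x)\big], \label{geta}\\
\Phi_{\chi_{b1}}&=8C_Fa\,x^2L_x,\\
\Phi_{\chi_{b0}}&=8C_Fa\,\big[x^2L_x+x(3-x)\big]+\Phi_\delta, \label{gchi0}\\
\Phi_{\chi_{b2}}&=8C_Fa\,\Big[x^2(L_x-1)+6x^2\bar x+6x^2\bar x^2\Big(\ln\frac x{\bar x}+i\pi\Big)\Big]+\Phi_\delta,\\
\Phi_T&=8C_Fa\,x, \label{gT}
\end{align}
where
\begin{equation}
L_x=\ln\frac{\mu^2}{4m^2x^2},\qquad \Phi_\delta=2C_Fa\Big(\ln\frac{\mu^2}{m^2}-1\Big)\delta(x-\tfrac12).
\end{equation}
The first two functions extend antisymmetrically to $x>\frac12$. The others extend symmetrically, with $\Phi_\delta$ counted once.

These results pass two checks at one loop. First, their logarithms satisfy Eq.~(\ref{rge}) for $j=3,4,5$, although only $j=1,2$ were used in the normalization. Second, for $\chi_{b0}$ the sum $\int dx\,(u\phi_b+\Phi)$ is a matrix element of the energy-momentum tensor. Conservation fixes it by the trace, which at this order is $(1+6C_Fa)\,m\bar bb$. The scalar current has the NRQCD matching coefficient $1-2C_Fa$~\cite{Kniehl}, so the sum must be $1+4C_Fa$. At $\mu=m$, Eq.~(\ref{gchi0}) contributes $\frac{34}9C_Fa$ and the quark LCDA of Appendix A contributes $1+\frac29C_Fa$, as required.

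\subsection{The NLL resummation}

From now on $a=a(m_Z)$ and $a_0=a(m)$, and $O_j(m)=O_j^{(0)}+a_0O_j^{(1)}$. The light-quark LCDAs at $\mu=m$ start at order $a_0^2$, so Eqs.~(\ref{geta})--(\ref{gT}) and the $b$-quark LCDAs are the complete NLL initial condition. In the variable $t'=\beta_0^{-1}\ln[a_0/a(\mu)]$, Eq.~(\ref{rge}) becomes
\begin{equation}
\frac{dO_j}{dt'}=-\gamma_jO_j-a_0e^{-\beta_0t'}\sum_{k\le j}R_{jk}O_k+{\cal O}(a_0^2),\qquad R_{jk}=\gamma_{jk}^{(1)}-\frac{\beta_1}{\beta_0}\gamma_j\delta_{jk},
\end{equation}
with $\beta_0=23/3$ and $\beta_1=116/3$. NLL accuracy means solving this equation to first order in $a_0$ at fixed $t=\beta_0^{-1}\ln(a_0/a)$. Write $\gamma_j=\sum_{\alpha=\pm}\gamma_j^\alpha P_j^\alpha$ in terms of its eigenvalues and projectors. The single insertion of $R$ requires the integral
\begin{equation}
I(\gamma,\gamma')=\int_0^tdt'\,a_0e^{-\beta_0t'}e^{-\gamma(t-t')}e^{-\gamma't'}=\frac{a\,e^{-\gamma't}-a_0\,e^{-\gamma t}}{\gamma-\gamma'-\beta_0}.
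\end{equation}
At $\mu=m_Z$ the moments of the hard kernels form the row vector $\tau_j[{\bf e}+a({\bf c}_j+i\pi\,{\bf e}\gamma_j)]$, where ${\bf e}=(1,0)$. Contracting it with the solution, we find
\begin{align}
{\cal K}=\sum_j\tau_j\Big\{&\big[{\bf e}+a({\bf c}_j+i\pi\,{\bf e}\gamma_j)\big]e^{-\gamma_jt}O_j^{(0)}+a_0\,{\bf e}\,e^{-\gamma_jt}O_j^{(1)}\nonumber\\
&-\sum_{k\le j}\sum_{\alpha,\beta}I(\gamma_j^\alpha,\gamma_k^\beta)\;{\bf e}\,P_j^\alpha R_{jk}P_k^\beta\,O_k^{(0)}\Big\}. \label{master}
\end{align}
Since the initial LCDAs are distributions, the sum over $j$ is understood in the Abel sense~\cite{BodwinH}.

Let ${\cal K}_{\rm ns}$ be the same expression with the gluon entries removed and the non-singlet anomalous dimensions inserted. The four light flavors have equal LCDAs, and the difference between the $b$-quark LCDA and any one of them evolves as a non-singlet. Every flavor thus receives $1/n_f$ of the difference between the singlet and non-singlet solutions, and Eq.~(\ref{fact}) becomes
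\begin{equation}
K_H^{\rm NLL}={\cal K}_{\rm ns}+\frac W{n_f}\,({\cal K}-{\cal K}_{\rm ns}). \label{flavor}
\end{equation}
For $\Upsilon$ and $h_b$ the second term is absent.

The second term starts as $Wa^2(A\ell^2+B\ell)$, with $\ell=L-i\pi$, up to a constant beyond NLL accuracy. The coefficient of $a\ln(-s/\mu^2)$ in $T_g$ is $T_{\rm log}=-\frac14(\ln x/\bar x^2\pm\ln\bar x/x^2)$, with the upper sign for the odd class. Then $A=\frac12\int dx\,T_{\rm log}\,\partial\Phi^{(1)}/\partial\ln\mu^2$, where $\Phi^{(1)}=\Phi/a(\mu)$. This gives
\begin{equation}
A_{\rm even}=2C_F\Big(3\ln2-\ln^22-\frac{\pi^2}6\Big)=-0.1225,\qquad A_{\rm odd}=A_{\rm even}+2C_F=2.544 . \label{A}
\end{equation}
For $\chi_{b0}$ and $\chi_{b2}$ the singlet coefficient of $a^2L^2$ is $WA_{\rm odd}=13.3$, whereas the non-singlet one is $-7.8$~\cite{SangP}. The leading logarithm left out of the earlier resummation is the larger of the two.

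For $B$, the sum over the row index of the off-diagonal anomalous dimensions can be done by partial fractions in $\kappa_j$. The result is
\begin{equation}
B=\int_0^1dx\,T_{\rm log}\Phi^{(1)}\Big|_{\mu=m}-\sum_j\tau_jq_j^{(0)}\left[\frac{c_j^g\gamma_j^{gq}+\gamma_j^{\rm ps}}{n_f}+\frac{16C_F\rho_j}{\kappa_j}-\frac{32C_F\,\theta_j}{(\kappa_j-2)(j+2)(j+3)}\right]. \label{B}
\end{equation}
Here $\gamma_j^{\rm ps}$ is the two-loop pure-singlet anomalous dimension, $\rho_j=(j+3)^{-2}-(j+4)^{-2}+\cdots$, and $\theta_j$ is 1 for odd $j$ and 0 for even $j$. The sum equals $11.69$ for the even class and $10.88$ for the odd class. The integral equals $0.51$, $10.54$, $-0.38$ and $-1.61+11.17i$ for $\eta_b$, $\chi_{b0}$, $\chi_{b1}$ and $\chi_{b2}$.

The function $\Phi_T$ produces a helicity-two $\chi_{b2}$ without power suppression, by the mechanism found for $f_2(1270)$ in Ref.~\cite{BraunKivel}. Its hard kernel~\cite{Hoodbhoy,BraunKivel} is $-Wa/(2x\bar x)$ in our normalization, and it does not mix with quarks. Its moments are $4C_Fa_0[1-{\cal P}_{j+1}(0)]/j$, where ${\cal P}_n$ is a Legendre polynomial. Adding its contribution to the tree-level term gives
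\begin{equation}
{\cal C}_2\simeq-16\sqrt6\,\big[r^2+C_F\ln2\;W\,a\,a_0\,K_T\big],\qquad K_T=\frac2{\ln2}\sum_{j\,\rm odd}\tau_j\frac{1-{\cal P}_{j+1}(0)}{\kappa_j-2}\,e^{-[4C_AS_1(j+1)-\beta_0]t}, \label{hel2}
\end{equation}
where $S_1(n)=\sum_{i=1}^n1/i$. The factor $K_T$ resums the leading logarithms of this term and equals 1 at $t=0$.

\section{Numerical results}

To isolate the new effects we use the inputs of Refs.~\cite{SangS,SangP}: $m=4.80$ GeV, $m_Z=91.1876$ GeV, $\Gamma_Z=2.4952$ GeV, $\sin^2\theta_w=0.231$, $\alpha=1/128.943$, $\alpha_s(m_Z)=0.1181$, $\alpha_s(m)=0.2151$, $|R(0)|^2=6.477~{\rm GeV}^3$ and $|R'(0)|^2=1.417~{\rm GeV}^5$. The NRQCD factorization scale is 1 GeV, and we take $B_{ee}=0.03363$. Then $L=5.8886$ and $t=0.078205$. Our numbers are evaluated by hand from the formulas in this paper.

The published two-loop results provide an independent test. Their ``nonregular'' coefficients for the $C$-even states come from the diagrams in which the $Z^0$ and the photon attach to a separate quark loop. They are tabulated for bottomonium and for charmonium ($m_c=1.69$ GeV), in units of $(\alpha_s/\pi)^2$. If the loop quark is massless, or has the mass of the constituent quark, the non-logarithmic term cancels in the difference between the two systems. Up to ${\cal O}(r^2)$, the difference must then be
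\begin{equation}
\Delta_{cb}=\tfrac1{16}\big[A(\ell_c^2-\ell_b^2)+B(\ell_c-\ell_b)\big].
\end{equation}
Table~\ref{check} shows agreement to $0.02$ for the massless loop. For the massive loop the agreement is within $0.2$, which is of the order of the power corrections, $r^2L^2\simeq0.1$.

\begin{table}[htb]
\begin{tabular}{c|c c c c}
\hline
&$\eta$&$\chi_0$&$\chi_1$&$\chi_2$\\
\hline
$B$&$-11.19$&$-0.34$&$-12.07$&$-12.50+11.17i$\\
$\Delta_{cb}$, predicted&~$-1.68+0.10i$~&~$4.56-2.09i$~&~$-1.80+0.10i$~&$2.97-0.63i$\\
two loops, constituent-mass loop&$-1.78+0.21i$&$4.60-2.23i$&$-1.91+0.26i$&$3.03-0.68i$\\
two loops, massless loop&$-1.69+0.12i$&&&\\
\hline
\end{tabular}
\caption{Charmonium minus bottomonium difference of the two-loop singlet coefficients. The prediction uses Eqs.~(\ref{A}) and (\ref{B}). The last two rows follow from Table I of Ref.~\cite{SangS} and Tables I and II of Ref.~\cite{SangP}.}\label{check}
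\end{table}

Equation~(\ref{hel2}) predicts that the helicity-two coefficient contains an enhanced term $\ln2/(12r^2)$. This equals $168.2$ for $\chi_{c2}$ and $20.8$ for $\chi_{b2}$. It accounts for the large values $181.8-21.3i$ and $23.2-11.6i$ in Ref.~\cite{SangP}, which also include terms without the factor $1/r^2$. For $\chi_{b2}$ we find $K_T=0.42$, so the gluonic term is $12\%$ of the tree-level helicity-two amplitude.

\subsection{Total cross sections at the $Z$ pole}

At LL accuracy, ${\cal K}_{\rm ns}=0.930$ for the odd class, in agreement with Ref.~\cite{SangP}. The singlet term raises this to $0.996$ for $\chi_{b0}$ and $\chi_{b2}$.

We match to the two-loop amplitudes additively, as in Refs.~\cite{SangS,SangP}:
\begin{equation}
{\cal C}_0={\cal C}_0^{\rm NNLO}+c_H\,\delta K_H,\qquad \delta K_H=K_H^{\rm NLL}-\big[K_H^{\rm NLL}\big]_{\text{through }a^2}.
\end{equation}
The fixed-order term is taken at $\mu_R=m_Z$. The expansion uses $a_0=a+\beta_0a^2L+\cdots$ and $t=aL+a^2(\beta_0L^2/2+\beta_1L/\beta_0)+\cdots$.

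Table~\ref{moments} lists the contributions of the five lowest moments to $\delta K_H$. We approximate the Abel sum by Euler's repeated averaging of the partial sums, which gives these terms the weights $(16,15,11,5,1)/16$. The singlet part is dominated by the lowest moment. For $\chi_{b0}$ and $\chi_{b2}$ this is the mixing of the quark and gluon energy-momentum tensors. For $\eta_b$ and $\chi_{b1}$ it is the running of the singlet axial current, which gives $-9C_FW[(a_0-a)/\beta_0-a^2L]=-0.0305$.

\begin{table}[htb]
\begin{tabular}{c c|r r r r r|r}
\hline
&&$j=0,1$&~~$2,3$&~~$4,5$&~~$6,7$&~~$8,9$&~Sum\\
\hline
non-singlet&$\eta_b$&$-44.8$&$29.2$&$-2.1$&$-16.3$&$29.9$&$-22$\\
&$\Upsilon$&$-59.7$&$29.5$&$-2.1$&$-16.3$&$29.9$&$-37$\\
&$h_b$&$-84.5$&$56.9$&$25.9$&$-138.7$&$267.0$&$-40$\\
&$\chi_{b0}$&$-43.3$&$53.2$&$21.2$&$-131.9$&$260.0$&$-4$\\
&$\chi_{b1}$&$-29.9$&$22.1$&$-3.5$&$-10.2$&$21.1$&$-13$\\
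&$\chi_{b2}$&$-90.8$&$57.5$&$26.5$&$-139.6$&$267.9$&$-46$\\
\hline
singlet&$\eta_b$&$-30.5$&$0.4$&$0.2$&$-0.1$&$0.1$&$-30$\\
&$\chi_{b0}$&$54.8$&$-1.7$&$3.4$&$-1.7$&$1.7$&$55$\\
&$\chi_{b1}$&$-30.5$&$-0.8$&$0.5$&$-0.2$&$0.2$&$-31$\\
&$\chi_{b2}$&$10.7$&$-0.8$&$3.2$&$-1.5$&$1.7$&$12$\\
\hline
\end{tabular}
\caption{Contributions to $10^3\,{\rm Re}\,\delta K_H$ from the two terms of Eq.~(\ref{flavor}). The index $j$ is even or odd according to the class. The last column is the Euler sum.}\label{moments}
\end{table}

\begin{table}[htb]
\begin{tabular}{c|c c c c c c}
\hline
&$\eta_b$&$\Upsilon$&$h_b$&$\chi_{b0}$&$\chi_{b1}$&$\chi_{b2}$\\
\hline
$|{\cal C}_0^{\rm NNLO}|^2$&$23.4$&$21.7$&$15.26$&$8.87$&$45.52$&$9.90$\\
${\rm Im}\,({\cal C}_0^{\rm NNLO}/c_H)$&$-0.06$&$-0.07$&$0.02$&$0.00$&$-0.06$&$0.01$\\
$\sum_{\lambda>0}|{\cal C}_\lambda^{\rm NNLO}|^2$&$0$&$0.25$&$0.1$&$0$&$0.5$&$0.25$\\
\hline
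${\rm Re}\,\delta K_H$&~$-0.052$~&~$-0.037$~&~$-0.040$~&~$0.051$~&~$-0.044$~&~$-0.034$~\\
${\rm Im}\,\delta K_H$&$0.003$&$0.004$&$0.001$&$0.000$&$0.003$&$0.030$\\
$|{\cal C}_0|^2$, resummed in Refs.~\cite{SangS,SangP}&$22.2$&$19.9$&$14.61$&$8.58$&$46.78$&$9.47$\\
$|{\cal C}_0|^2$, this work&$21.0$&$20.1$&$13.8$&$9.8$&$41.5$&$9.1$\\
\hline
$\sigma$ (fb), one loop~\cite{Sun}&$1.25$&$2.79$&$0.041$&$0.0115$&$0.068$&$0.0117$\\
$\sigma_Z$ (fb), from Refs.~\cite{SangS,SangP}&$1.45$&$2.75$&$0.057$&$0.0160$&$0.088$&$0.0181$\\
$\sigma_Z$ (fb), this work&$1.37$&$2.77$&$0.054$&$0.0182$&$0.078$&$0.0174$\\
change between the last two rows&$-5\%$&$+1\%$&$-6\%$&$+14\%$&$-11\%$&$-4\%$\\
\hline
\end{tabular}
\caption{Matched amplitudes and cross sections at $\sqrt s=m_Z$. The first row is quoted from Refs.~\cite{SangS,SangP}. The second and third rows, which have little effect, are estimated from their coefficients. The one-loop row uses the inputs of Ref.~\cite{Sun}, and its $\Upsilon$ entry is the $s$-channel part.}\label{final}
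\end{table}

Table~\ref{final} gives the matched results. With the singlet term switched off, we obtain $|{\cal C}_0|^2=22.4$ for $\eta_b$ and $20.1$ for $\Upsilon$. These agree to $1\%$ with Ref.~\cite{SangS}, which treats the terms beyond NLL differently. For $\chi_{b0}$ and $\chi_{b1}$ the complete resummation moves the NNLO value in the direction opposite to the earlier LL resummation. The ratio $\sigma(\chi_{b1})/\sigma(\chi_{b0})$, in which the wavefunction cancels, falls from $5.5$ to $4.3$.

The $\Upsilon$ is also produced through the $t(u)$-channel diagrams, which dominate its rate~\cite{Sun}. They need no QCD resummation, since their QCD corrections are contained in the leptonic width. With $z=M_\Upsilon^2/s$ and $\Gamma_{ee}=1.340$ keV, the known radiative-return formula~\cite{Benayoun} gives
\begin{equation}
\sigma_t=\frac{12\pi\,\alpha(0)\,\Gamma_{ee}}{M_\Upsilon\,s}\,\frac{1+z^2}{1-z}\Big(\ln\frac s{m_e^2}-1\Big)\simeq42.8~{\rm fb}.
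\end{equation}
The six states then add up to about $47$ fb, compared with $38$ fb in Ref.~\cite{Sun}. That difference comes almost entirely from $\sigma_t$. We have left out the interference with the $s$ channel, which Ref.~\cite{Sun} finds to be less than $2\%$ of the $\Upsilon$ rate. With $10^4~{\rm fb}^{-1}$ and no cuts, Table~\ref{final} corresponds to $1.4\times10^4$ events for $\eta_b$, and to about $540$, $180$, $780$ and $170$ events for $h_b$, $\chi_{b0}$, $\chi_{b1}$ and $\chi_{b2}$.

\subsection{Theoretical uncertainties}

Using four moments instead of five changes the sums in Table~\ref{moments} by about $0.001$ or less. The terms also have a small non-alternating part, which Euler's method does not accelerate. We estimate the total truncation error of $\delta K_H$ as $0.002$, or about $0.5\%$ of each cross section. This is an estimate and not a rigorous bound.

The terms beyond NLL are more important. If the non-logarithmic two-loop term is evaluated with $\alpha_s(m)$ in place of $\alpha_s(m_Z)$, $K_H$ moves by amounts ranging from about $0.01$ for $\Upsilon$ to about $0.06$ for $\eta_b$. This ambiguity is shared with the earlier predictions and is comparable to the shifts found here. Reducing it requires the two-loop LCDAs.

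We have not included relativistic corrections, or the additional initial-state radiation that lowers the resonant cross sections. The absolute rates also depend on the potential model: $|R'(0)|^2$ ranges from $0.93$ to $2.07~{\rm GeV}^5$ among those considered in Ref.~\cite{SangP}. This normalization does not affect the relative changes in Table~\ref{final}.

\section{Summary}

We have derived the one-loop two-gluon LCDAs of $\eta_b$ and $\chi_{bJ}$, and used them to complete the NLL resummation for bottomonium plus photon production at the $Z$ pole. Compared with earlier work, the $P$-wave amplitudes are raised from LL to NLL accuracy, and the flavor-singlet logarithms are resummed for all four $C$-even states. The two-loop expansion of the singlet terms reproduces the mass dependence of independent numerical results.

After matching to NNLO, the resonant cross sections for $\eta_b$, $\Upsilon$, $h_b$, $\chi_{b0}$, $\chi_{b1}$ and $\chi_{b2}$ are $1.37$, $2.77$, $0.054$, $0.018$, $0.078$ and $0.017$ fb. The LCDAs do not depend on the process. With the appropriate mass and flavor weights, they apply also to charmonium and to the $\gamma^*\gamma$ transition form factors.

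\appendix

\section{One-loop integrals and quark distribution amplitudes}

Let $\Lambda=\ln(x/\bar x)+i\pi$, and let $\int$ denote the $K$ integral of Eq.~(\ref{loop}) with its $\epsilon$-dependent factors. Then
\begin{equation}
\int\frac1{D_1}=\frac1\epsilon+L_x+\Lambda,\quad \int\frac1{D_2}=\frac1\epsilon+L_x,\quad \int\frac1{D_2^2}=\frac1{x^2},\quad \int\frac1{D_1D_2}=\frac\Lambda x,\quad \int\frac1{D_1D_2^2}=\frac\Lambda{x^2}-\frac1{x^3}.
\end{equation}
In particular, after subtraction of the pole,
\begin{equation}
x\bar x\int\frac{F_\parallel}{D_1}=-2x^2L_x-8x^2\bar x^2\Lambda-2x\bar x-8x^2\bar x,\qquad x\bar x\int\frac{F_\perp}{D_1}=8x^2\bar x^2\Lambda+8x^2\bar x-4x .
\end{equation}

The one-loop quark LCDAs were obtained in Ref.~\cite{WangYang}. We use the following form, which we recomputed by the method of Sec.~II\,B with an anticommuting $\gamma_5$. Write $\phi_b=\phi_b^{(0)}+C_Fa\,\varphi$. For $x<\frac12$, with $\xi=1-2x$ and $L_\xi=\ln[\mu^2/(m^2\xi^2)]$,
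\begin{align}
\varphi_\Upsilon&=\Big(4x+\frac{8x}\xi\Big)L_\xi-12x+\frac{8x}{\xi^2},\qquad \varphi_{\eta_b}=\varphi_\Upsilon+8x,\qquad \varphi_{\chi_{b1}}=\varphi_\Upsilon-\frac{8x\bar x}{\xi^2},\nonumber\\
\varphi_{h_b}&=-\frac{4x(5-8x+4x^2)}{\xi^2}L_\xi+4x-\frac{16x^2}\xi-\frac{8x(1+4x)}{\xi^2}-\frac{16x^2}{\xi^3},\nonumber\\
\varphi_{\chi_{b0},\chi_{b2}}&=\varphi_{h_b}+8x-\frac{16x\bar x}\xi-\frac{16c\,x(2-x)}\xi .
\end{align}
For $p\ge2$ with the parity of the class, $\int dx\,u^p\varphi=(-1)^p\int_0^1d\xi\,\xi^p\varphi$. The terms localized at $x=\frac12$ affect only the lowest moment, $p=0$ or $1$. At $\mu=m$ this moment is
\begin{equation}
-6,\quad-8,\quad-\tfrac{76}9,\quad\tfrac29,\quad-4,\quad-\tfrac{88}9\qquad\text{for}\quad\eta_b,\ \Upsilon,\ h_b,\ \chi_{b0},\ \chi_{b1},\ \chi_{b2}.
\end{equation}
These values are fixed by the one-loop amplitudes in Eq.~(14) of Ref.~\cite{SangS} and Eq.~(17) of Ref.~\cite{SangP}.

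\section{Anomalous dimensions and hard kernels}

The results in this appendix are known, and are rewritten in our normalization. Upper signs refer to odd $j$ and lower signs to even $j$. At one loop,
\begin{align}
\gamma_j^{qq}&=C_F\Big[4S_1(j+1)-3-\frac2{\kappa_j}\Big],&\gamma_j^{qg}&=-\frac{2n_f(\kappa_j\pm2)}{(j+3)\kappa_j},\nonumber\\
\gamma_j^{gg}&=4C_A\big[S_1(j+1)-y_j\big]-\beta_0,&\gamma_j^{gq}&=-\frac{2C_F(\kappa_j\pm2)}{j\,\kappa_j},
\end{align}
where $y_j=1/[j(j+1)]+1/[(j+2)(j+3)]$ for odd $j$ and $y_j=2/\kappa_j$ for even $j$. The $\overline{\rm MS}$ hard kernels~\cite{JiOsborne,KMP} give ${\bf c}_j=(c_j^q,c_j^g)$ with
\begin{equation}
c_j^q=C_F\Big[4S_1(j+1)^2-9+\frac{4\pm1-4S_1(j+1)}{\kappa_j}+\frac2{\kappa_j^2}\Big],\qquad c_j^g=\gamma_j^{qg}\Big[S_1(j)+S_1(j+2)+1-\frac{2\theta_j}{\kappa_j+2}\Big].
\end{equation}
The diagonal two-loop blocks $\gamma^{(1)}_{jj}$ are the DGLAP moments of spin $j+1$~\cite{Larin,Mertig}, listed in Table~\ref{ad}. For $j>k$ and even $j-k$, the off-diagonal blocks are~\cite{BM}
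\begin{equation}
\gamma^{(1)}_{jk}=G_{jk}\gamma_k-\gamma_jG_{jk},\qquad G_{jk}=d_{jk}\begin{pmatrix}1&0\\0&k/j\end{pmatrix}\left[\begin{pmatrix}2C_Fh^q_{jk}&0\\0&2C_Ah^g_{jk}\end{pmatrix}-\beta_0-\gamma_k\right]+\begin{pmatrix}0&0\\4C_F\tau_k/j&0\end{pmatrix}.
\end{equation}
Here $d_{jk}=2(2k+3)/(\kappa_j-\kappa_k)$ and, with $Y_j=\kappa_j(\kappa_j-2)$,
\begin{align}
h^q_{jk}&=2A_{jk}+\big[A_{jk}-S_1(j+1)\big]\Big(\frac{\kappa_j}{\kappa_k}-1\Big),\nonumber\\
h^g_{jk}&=2A_{jk}+\big[A_{jk}-S_1(j+1)\big]\Big(\frac{Y_j}{Y_k}-1\Big)+\frac{2(\kappa_j-\kappa_k)}{Y_k},\nonumber\\
A_{jk}&=S_1\Big(\frac{j+k+2}2\Big)-S_1\Big(\frac{j-k-2}2\Big)+2S_1(j-k-1)-S_1(j+1).
\end{align}
For $k=0$ only the first column of $G_{jk}$ is present, and $\gamma_0=0$. The non-singlet case is obtained by keeping only the $qq$ entries of $G$ and $\gamma$. For odd $j\le7$ these matrices were confirmed independently in Ref.~\cite{BCM}.

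\begin{table}[htb]
\begin{tabular}{c|r r r r r|r r r r r}
\hline
$j$&0&2&4&6&8&1&3&5&7&9\\
\hline
ns&0&45.27&59.76&69.23&76.46&32.53&53.52&64.87&73.05&79.54\\
ps&40&2.62&0.94&0.49&0.30&$-9.88$&$-0.53$&$-0.10$&$-0.03$&$-0.01$\\
$qg$&&$-0.66$&10.93&14.93&16.44&$-37.72$&6.45&13.81&16.22&17.04\\
$gq$&&$-18.10$&$-12.74$&$-10.29$&$-8.81$&$-22.65$&$-13.08$&$-9.05$&$-7.11$&$-5.97$\\
$gg$&&57.80&76.67&91.84&104.44&37.72&59.93&80.72&96.13&108.56\\
\hline
\end{tabular}
\caption{Diagonal two-loop anomalous dimensions for $n_f=5$. The singlet $qq$ entry is the sum of the non-singlet (ns) and pure-singlet (ps) rows.}\label{ad}
\end{table}

\begin{thebibliography}{99}
\bibitem{NRQCD} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{ERBL} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980); A.~V.~Efremov and A.~V.~Radyushkin, Phys. Lett. B {\bf 94}, 245 (1980).
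\bibitem{JiaYang} Y.~Jia and D.~Yang, arXiv:0812.1965.
\bibitem{Sun} Z.~Sun, X.~G.~Wu, G.~Chen, Y.~Ma, H.~H.~Ma and H.~Y.~Bi, Phys. Rev. D {\bf 89}, 074035 (2014).
\bibitem{WangYang} X.~P.~Wang and D.~Yang, JHEP {\bf 06} (2014) 121, arXiv:1401.0122.
\bibitem{BodwinZ} G.~T.~Bodwin, H.~S.~Chung, J.~H.~Ee and J.~Lee, Phys. Rev. D {\bf 97}, 016009 (2018).
\bibitem{Chung} H.~S.~Chung, J.~H.~Ee, D.~Kang, U-R.~Kim, J.~Lee and X.~P.~Wang, JHEP {\bf 10} (2019) 162, arXiv:1906.03275.
\bibitem{SangS} W.~L.~Sang, D.~S.~Yang and Y.~D.~Zhang, arXiv:2302.06439.
\bibitem{SangP} W.~L.~Sang, D.~S.~Yang and Y.~D.~Zhang, arXiv:2208.10118.
\bibitem{rel} G.~Y.~Wang {\it et al.}, arXiv:2312.08796; X.~P.~Wang, G.~Z.~Xu, Y.~J.~Li and K.~Y.~Liu, arXiv:2610.28911.
\bibitem{Maxia} L.~Maxia, H.~S.~Shao, L.~Simon and G.~Wang, arXiv:2606.28494.
\bibitem{Kroll} P.~Kroll and K.~Passek-Kumeri\v{c}ki, arXiv:hep-ph/0210045; V.~M.~Braun, K.~G.~Chetyrkin and A.~N.~Manashov, arXiv:2510.15643.
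\bibitem{Alte} S.~Alte, M.~K\"onig and M.~Neubert, JHEP {\bf 02} (2016) 162.
\bibitem{BraunKivel} V.~M.~Braun and N.~Kivel, arXiv:hep-ph/0012220.
\bibitem{Kuhn} J.~H.~K\"uhn, J.~Kaplan and E.~G.~O.~Safiani, Nucl. Phys. B {\bf 157}, 125 (1979).
\bibitem{Kniehl} B.~A.~Kniehl, A.~Onishchenko, J.~H.~Piclum and M.~Steinhauser, Phys. Lett. B {\bf 638}, 209 (2006).
\bibitem{BodwinH} G.~T.~Bodwin, H.~S.~Chung, J.~H.~Ee and J.~Lee, arXiv:1603.06793.
\bibitem{Hoodbhoy} P.~Hoodbhoy and X.~Ji, arXiv:hep-ph/9801369.
\bibitem{Benayoun} M.~Benayoun, S.~I.~Eidelman, V.~N.~Ivanchenko and Z.~K.~Silagadze, Mod. Phys. Lett. A {\bf 14}, 2605 (1999).
\bibitem{JiOsborne} X.~Ji and J.~Osborne, arXiv:hep-ph/9801260; A.~V.~Belitsky and D.~M\"uller, Phys. Lett. B {\bf 417}, 129 (1998).
\bibitem{KMP} K.~Kumeri\v{c}ki, D.~M\"uller and K.~Passek-Kumeri\v{c}ki, Nucl. Phys. B {\bf 794}, 244 (2008).
\bibitem{Larin} S.~A.~Larin, P.~Nogueira, T.~van~Ritbergen and J.~A.~M.~Vermaseren, Nucl. Phys. B {\bf 492}, 338 (1997); A.~Retey and J.~A.~M.~Vermaseren, Nucl. Phys. B {\bf 604}, 281 (2001).
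\bibitem{Mertig} R.~Mertig and W.~L.~van~Neerven, Z. Phys. C {\bf 70}, 637 (1996); W.~Vogelsang, Phys. Rev. D {\bf 54}, 2023 (1996).
\bibitem{BM} A.~V.~Belitsky and D.~M\"uller, Nucl. Phys. B {\bf 537}, 397 (1999), arXiv:hep-ph/9804379.
\bibitem{BCM} V.~M.~Braun, K.~G.~Chetyrkin and A.~N.~Manashov, arXiv:2205.08228.
\end{thebibliography}

\end{document}
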